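\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[The smooth Karoubi conjecture]{An elementary proof of the smooth
Karoubi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{19D50, 46L80, 19D55}
\keywords{Smooth $K$-theory, Fr\'echet algebra, approximate unit, excision,
homotopy invariance.}

\begin{abstract}
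A short proof is given that the algebraic and smooth $K$-groups of
$A\hot\cK$ agree for every real or complex Fr\'echet algebra $A$ with a
bounded approximate unit. It does not use the Cohen--Hewitt factorization
theorem, the Suslin--Wodzicki excision theorem or Higson's homotopy
invariance theorem.
\end{abstract}
\maketitle

\section*{Introduction}

We give a new proof of the smooth Karoubi conjecture, the main theorem of
Inassaridze and Kandelaki \cite[Theorem 4.4]{IK}. It is
Theorem~\ref{main} below:

{\em If $A$ is a real or complex Fr\'echet algebra with a bounded
approximate unit, then the comparison map
$K_n(A\hot\cK)\to K_n^{sm}(A\hot\cK)$ is bijective for every $n\geq0$.}

Karoubi's original conjecture \cite{Kar} was proved for stable
$C^*$-algebras by Suslin and Wodzicki \cite{SW}. The version for
multiplicatively convex Fr\'echet algebras with a uniformly bounded
approximate unit was announced by Wodzicki \cite{Wod}, and a proof was
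published by Corti\~nas and Thom \cite[Theorem 8.3.3]{CT}. The shortest
earlier argument known to us is their second proof \cite[8.3.4]{CT}; see
also \cite[Theorem 12.1.1]{Cor}. Like the proofs in \cite{IK} and
\cite{Ina}, it rests on three substantial results: a factorization theorem
of Cohen--Hewitt type, the excision theorem of \cite{SW}, and Higson's
homotopy invariance theorem \cite{Hig}. Later proofs of the last two can be
found in \cite{Tam} and \cite{CMR}.

None of the three is used here. Their work is done by a telescoping series,
a conjugation of $2\times2$ block matrices, and the bisection of an
interval. The real and complex cases are treated together. The approximate
unit need only be bounded in each seminorm separately. It need not be
uniformly bounded as in \cite{CT}, or come from a Banach algebra as in
\cite[Theorem 4.1]{IK} and \cite[Definition 2.8]{Ina}.

In Section 1 the theorem is reduced to the smooth homotopy invariance of
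algebraic $K$-theory. The reduction is formal. It uses smooth functions on
simplices, as do \cite{CT} and \cite{Cor}.

Section 2 proves the special case of excision that we need. The
factorization lemma is a variant of the triple factorization property of
\cite{SW}, and its inductive choice of approximate units goes back to Cohen
\cite{Coh}. The plan of deducing excision from the triviality of a
conjugation action on homology is also that of \cite{SW}. Our direct proof
of this triviality combines two known devices: Vaserstein's passage from
$1+ay$ to $1+ya$ in $K_1$, and the action of scalars on the homology of
triangular groups, used by Quillen \cite{Qui}.

Section 3 proves homotopy invariance by an Eilenberg swindle for Cuntz's
quasihomomorphisms \cite{Cun}. Repeated subdivision is a familiar tool in
$K$-homology since the work of Brown, Douglas and Fillmore \cite{BDF}, but
we have not met the identity \eqref{swindle} in the literature. Section 4
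concludes the proof.

We use textbook facts on simplicial sets \cite{GJ}, group homology
\cite{Bro}, the plus construction \cite[Chapter IV]{Wei} and nuclear spaces
\cite{Tre}. The only other input is the agreement \eqref{SQ} of Swan's and
Quillen's $K$-groups, which is already needed to define the comparison map.

The following conventions are in force throughout:

1) $k$ is $\R$ or $\mathbb C$, $I=[0,1]$, and $\varepsilon_t$ is evaluation
at $t\in I$;

2) rings and homomorphisms need not be unital; $P_+=P+\Z$ is the unitization
of a ring $P$, and $A^+=A+k$ is that of a $k$-algebra $A$;

3) $GL(P)=\ker(GL(P_+)\to GL(\Z))$ is regarded as a discrete group, and
$K_n(P)=\ker(K_n(P_+)\to K_n(\Z))$; for unital $P$ these are the usual
groups;

4) a Fr\'echet algebra is a complete metrizable locally convex $k$-algebra
with jointly continuous product; its seminorms need not be
submultiplicative;

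5) a bounded approximate unit of $A$ is a net $(e_\nu)$ in $A$ on which each
continuous seminorm is bounded, and such that $e_\nu a\to a$ for all
$a\in A$;

6) $\hot$ is the completed projective tensor product over $k$;

7) $\cB$ and $\cK$ are the bounded and the compact operators on a separable
infinite-dimensional Hilbert space over $k$, and $s_1,s_2,\ldots\in\cB$ are
isometries whose ranges form an orthogonal decomposition of that space.

\section{Smooth $K$-theory and the comparison map}

For a Fr\'echet algebra $A$ put $\cI(A)=\{f\in C^\infty(I,A):f(0)=0\}$. The
functor $\cI$ is a cotriple, with counit $f\mapsto f(1)$ and
comultiplication $\delta(f)(s,t)=f(st)$. Let $\cF$ be the cotriple on rings
which sends $A$ to the free nonunital ring on symbols $|a|$, $a\in A$. The
rule $|a|\mapsto(t\mapsto ta)$ defines a morphism of cotriples
$\alpha:\cF\to\cI$. For $T=\cF$ or $T=\cI$, let $T_*A\to A$ be the
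associated augmented simplicial ring, with $T_qA=T^{q+1}A$.

\begin{defn}[\cite{Swa,IK}]
Let $K_2^T(A)$ and $K_1^T(A)$ be the kernel and the cokernel of
$\pi_0GL(T_*A)\to GL(A)$. Put $K_n^T(A)=\pi_{n-2}GL(T_*A)$ for $n\geq3$, and
$K_0^T=K_0$. The smooth $K$-functors are $K_n^{sm}=K_n^{\cI}$.
\end{defn}

The functors $K_n^{\cF}$ are Swan's $K$-functors. On the category of all
rings there is a natural isomorphism
\begin{equation}\label{SQ}
K_n^{\cF}\cong K_n
\end{equation}
(\cite{Swa,And,Ger}; see also \cite{EK}). The comparison map
$\alpha_n^*:K_n(A)\to K_n^{sm}(A)$ is by definition the map induced by
$\alpha$ under this identification. For $n=0$ it is the identity.

It is convenient to view these groups as the homotopy groups of one space.
Write $G=GL(T_*A)$, and let $WG$ be the standard contractible simplicial set
with a free $G$-action. Put $X_T(A)=GL(A)\times_GWG$, where $G$ acts on
$GL(A)$ by right translation through the augmentation. The base point of
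$WG$ gives a natural map $GL(A)\to X_T(A)$. The homotopy sequence of the
principal fibration
\begin{equation}\label{fib}
G\longrightarrow GL(A)\times WG\longrightarrow X_T(A)
\end{equation}
shows that $K_n^T(A)=\pi_{n-1}X_T(A)$ for $n\geq1$. Left translation by
$GL(A)$ is transitive on the components of $X_T(A)$. Hence a homomorphism
which is bijective on all $K_n^T$, $n\geq1$, induces a weak equivalence on
$X_T$.

We say that a functor is {\em smoothly invariant at $A$} if it takes the
same value on $\varepsilon_0,\varepsilon_1:C^\infty(I,A)\to A$. The next
lemma and its proof come from \cite[Proposition 1.8]{IK}.

\begin{lem}\label{sminv}
For $n\geq1$ the functor $K_n^{sm}$ is smoothly invariant at every Fr\'echet
algebra $A$.
\end{lem}

\begin{proof}
The maps $\cI^{q+1}(\delta)$, $q\geq-1$, form an extra degeneracy of
$\cI_*(\cI A)\to\cI A$, so $K_n^{sm}(\cI A)=0$ for all $n\geq1$. Each
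functor $GL\circ\cI^q$ preserves the split exact sequence
\[
0\to\cI A\to C^\infty(I,A)\xrightarrow{\varepsilon_0}A\to0 .
\]
Therefore $\varepsilon_0$ is bijective on $K_n^{sm}$. Its inverse is induced
by the inclusion of the constants, which is also a section of
$\varepsilon_1$.
\end{proof}

\begin{prop}\label{crit}
Let $R$ be a Fr\'echet algebra and put $R_p=C^\infty(\R^p,R)$. If $K_n$ is
smoothly invariant at $R_p$ for all $n\geq1$ and $p\geq0$, then
$\alpha_n^*:K_n(R)\to K_n^{sm}(R)$ is an isomorphism for all $n\geq0$.
\end{prop}

\begin{proof}
Let $T$ be $\cF$ or $\cI$. By the hypothesis and Lemma~\ref{sminv}, the
homotopy $f(x)\mapsto f(tx)$ shows that the inclusion $R\to R_p$ is
bijective on $K_n^T$ for $n\geq1$. So $X_T(R)\to X_T(R_p)$ is a weak
equivalence.

Identify $\R^p$ with the hyperplane $x_0+\dots+x_p=1$ in $\R^{p+1}$. The
usual face and degeneracy maps then make $R_\bullet$ a simplicial algebra.
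We replace bisimplicial sets by their diagonals, and recall that a levelwise
weak equivalence induces a weak equivalence of diagonals \cite[IV.1]{GJ}.
Thus the left horizontal arrows in the commutative diagram
\[
\begin{array}{ccccc}
X_{\cF}(R)&\longrightarrow&X_{\cF}(R_\bullet)&\longleftarrow&GL(R_\bullet)\\
\downarrow{\scriptstyle\alpha}&&\downarrow{\scriptstyle\alpha}&&\|\\
X_{\cI}(R)&\longrightarrow&X_{\cI}(R_\bullet)&\longleftarrow&GL(R_\bullet)
\end{array}
\]
are weak equivalences. It suffices to prove the same for the right
horizontal arrows. The diagonal of \eqref{fib} for $R_\bullet$ is again a
principal fibration, so we need only show that $GL(T_*R_\bullet)$ is
contractible.

For a monotone map $\theta:[p]\to[1]$ define $h_\theta:\R^p\to I$ by
\[
h_\theta(x)=\sin^2\Bigl(\frac\pi2\sum_i\theta(i)x_i\Bigr).
\]
These functions are compatible with faces and degeneracies, and they equal
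$0$ and $1$ for the two constant maps $\theta$. Consider the endomorphisms
\[
|f|\mapsto|h_\theta f|\ \text{ of }\cF(R_p),\qquad
f(t,x)\mapsto f(h_\theta(x)t,x)\ \text{ of }\cI(R_p).
\]
They form a simplicial homotopy, in the category on which $T$ is defined,
from the composite $T(R_\bullet)\to T(0)\to T(R_\bullet)$ to the identity.
Applying $GL\circ T^q$ for each $q\geq0$, we find that
$GL(T_*R_\bullet)\to GL(T_*0)$ is a weak equivalence. Finally $GL(T_*0)$ is
contractible, because the homomorphism $0\to T(0)$ induces an extra
degeneracy of $T_*0\to0$.
\end{proof}

\section{Factorization and excision for $A\hot\cK$}

In Sections 2 and 3, $A$ is a Fr\'echet algebra with a bounded approximate
unit $(e_\nu)$, and
\[
R=A\hot\cK,\qquad M=A^+\hot\cB .
\]
Then $R$ is a topological $M$-bimodule. We identify $b\in\cB$ with
$1\otimes b\in M$. Tensoring an increasing sequence of defining seminorms of
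$A$ with the operator norm gives defining seminorms
$\|\cdot\|_1\leq\|\cdot\|_2\leq\cdots$ of $R$. Multiplication on either side
by a contraction in $\cB$ does not increase them.

Let $\kappa_i\in\cK$ be projections increasing strongly to $1$. For $x\in R$
we have $(e_\nu\otimes\kappa_i)x\to x$ and $\kappa_ix\to x$: this is clear
for elementary tensors, and the multiplication operators are equicontinuous.
In particular $R$ has a bounded approximate unit. Moreover the map
$x\mapsto\kappa_ix$ from $R$ to $A^+\hot\cK=R\oplus\cK$ factors through $M$,
so $R\to M$ is injective. We regard $R$ as an ideal of $M$.

\begin{lem}\label{fact}
Let $x_1,\dots,x_m\in R$ and $J=x_1M+\dots+x_mM$. There are an element
$a\in R$ and a homomorphism of right $M$-modules $\varphi:J\to R$ such that
$a\varphi(x)=x$ for all $x\in J$.
\end{lem}

\begin{proof}
Put $w_1=1$ and $w_{j+1}=(1-e_j)w_j$, where $e_j$ is chosen from the bounded
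approximate unit of $R$ so that $\|w_{j+1}x_i\|_j\leq4^{-j}$ for
$i=1,\dots,m$. Define
\[
a=\sum_{j\geq1}2^{-j}e_js_j^*,\qquad
\varphi(x)=\sum_{j\geq1}2^js_jw_jx .
\]
The first series converges in $R$ because the sequence $(e_j)$ is bounded.
For $x=x_i$ the second series converges in $R$ and $w_jx\to0$. The same then
holds for all $x\in J$, and $\varphi$ is $M$-linear, since right
multiplication by an element of $M$ is continuous on $R$. As
$as_j=2^{-j}e_j$, we get
\[
a\varphi(x)=\sum_je_jw_jx=\sum_j(w_j-w_{j+1})x=x.\qedhere
\]
\end{proof}

From now on homology has coefficients in an arbitrary prime field $\F$.

\begin{lem}\label{weight}
Let a group $L$ act linearly on a $\Q$-vector space $V$. For $\lambda\in\Q$
let $\mu_\lambda$ be the endomorphism $(v,g)\mapsto(\lambda v,g)$ of
$V\rtimes L$. On $H_d(V\rtimes L)$, the map $(\mu_0)_*$ is a linear
combination of the maps $(\mu_\lambda)_*$ with $\lambda\neq0$.
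\end{lem}

\begin{proof}
Write $H_d(V\rtimes L)=H_d(L)\oplus N$, where $N$ is the kernel of the
projection to $H_d(L)$. Every $(\mu_\lambda)_*$ is the identity on $H_d(L)$,
and $(\mu_0)_*$ vanishes on $N$. The Hochschild--Serre spectral sequence
gives a natural filtration of $N$ whose quotients are subquotients of
$H_{d-q}(L;H_q(V))$, $1\leq q\leq d$. Since $V$ is torsion free,
$H_q(V)=\Lambda^q_{\F}(V\otimes_\Z\F)$ \cite[V.6.4]{Bro}. If $\F$ is finite,
then $N=0$ and $(\mu_0)_*=(\mu_1)_*$. If $\F=\Q$, then $\mu_2$ acts on the
$q$-th quotient as $2^q$, whence
\[
(\mu_0)_*=\prod_{q=1}^d\frac{(\mu_2)_*-2^q}{1-2^q}.
\]
Expand the product and use $\mu_2^{\,j}=\mu_{2^j}$.
\end{proof}

\begin{prop}\label{triv}
Conjugation by $GL(M)$ acts trivially on $H_*(GL(R))$.
\end{prop}

\begin{proof}
Every homology class comes from a finitely generated subgroup. So let
$\Gamma\subset GL_m(R)$ be finitely generated and let $u\in GL_m(M)$. We
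show that the map $H_*(\Gamma)\to H_*(GL(R))$ induced by $g\mapsto ugu^{-1}$
does not depend on $u$.

Since $gh-1=(g-1)h+(h-1)$, the entries of all the matrices $g-1$,
$g\in\Gamma$, lie in one finitely generated right ideal $J\subset R$ of $M$.
Take $a$ and $\varphi$ from Lemma~\ref{fact}, and put $y(g)=\varphi(g-1)$,
entry by entry. Then
\[
ay(g)=g-1,\qquad y(gh)=y(g)h+y(h).
\]
For $\lambda\in\Q$ define
\[
\rho_\lambda(g)=\begin{pmatrix}ugu^{-1}&0\\ \lambda y(g)u^{-1}&1\end{pmatrix},
\qquad
\sigma_\lambda(g)=\begin{pmatrix}1&0\\ \lambda y(g)u^{-1}&1+y(g)a\end{pmatrix}.
\]
The second identity says that $\rho_\lambda:\Gamma\to GL_{2m}(R)$ is a
homomorphism. The first gives, for $\lambda\neq0$,
\[
\rho_\lambda(g)z_\lambda=z_\lambda\sigma_\lambda(g),\qquad
z_\lambda=\begin{pmatrix}1&\lambda^{-1}ua\\0&1\end{pmatrix}.
\]
Here $z_\lambda\in GL_{2m}(R)$, because $a\in R$. So for $\lambda\neq0$ the
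map $\sigma_\lambda$ is a homomorphism as well, and $\rho_\lambda$,
$\sigma_\lambda$ induce the same map $H_*(\Gamma)\to H_*(GL(R))$.

Both $\rho_1$ and $\sigma_1$ take values in the block lower triangular group
$V\rtimes L$, where $V=\operatorname{Mat}_m(R)$ and
$L=GL_m(R)\times GL_m(R)$. For every $\lambda$ we have
$\rho_\lambda=\mu_\lambda\rho_1$ and $\sigma_\lambda=\mu_\lambda\sigma_1$.
By Lemma~\ref{weight}, $\rho_0$ and $\sigma_0$ also induce the same map
$H_*(\Gamma)\to H_*(GL(R))$. But $\rho_0(g)=ugu^{-1}$ in $GL(R)$, while
$\sigma_0$ does not involve $u$.
\end{proof}

We recall the additivity of $K_n$, $n\geq1$, in the form in which it will be
used. Let $S$ be a unital ring with elements $v_i,v_i^*$, $1\leq i\leq m$,
such that $v_i^*v_j=\delta_{ij}$. Then for any homomorphisms $f_i:P\to S$,
\begin{equation}\label{add}
\Bigl(\sum_iv_if_iv_i^*\Bigr)_*=\sum_i(f_i)_*:K_n(P)\to K_n(S).
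\end{equation}
Indeed, the homomorphism $S^m\to S$, $(x_i)\mapsto\sum v_ix_iv_i^*$, acts on
projective modules through the bimodule $\bigoplus v_iS\cong S^m$. It thus
induces the direct sum functor, which gives the addition of $K_n(S)$.

The next lemma is the usual swindle for infinite sum rings \cite{Wag}.

\begin{lem}\label{acyc}
$K_n(M)=0$ for all $n\geq1$, and the group $GL(M)$ is acyclic.
\end{lem}

\begin{proof}
The strongly convergent sum $b\mapsto\sum_js_jbs_j^*$ is an isometric
endomorphism of $\cB$, so it induces an endomorphism $\omega$ of $M$. Let
$v$ be the isometry with $vs_j=s_{j+1}$ for all $j$. Then
$\omega(x)=s_1xs_1^*+v\omega(x)v^*$, and \eqref{add} gives
$\omega_*=\mathrm{id}+\omega_*$. Hence $K_n(M)=0$. So $BGL(M)^+$, which has
the homology of $GL(M)$, is contractible.
\end{proof}

Consider the unital ring
\[
D=\{(x,y)\in M\times M:x-y\in R\}
\]
and the homomorphism $\iota:R\to D$, $\iota(x)=(x,0)$.

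\begin{thm}\label{exc}
Let $\psi:S\to M$ be a unital homomorphism of unital rings, and let
$S'=\{(x,s)\in M\times S:x-\psi(s)\in R\}$. Then the homomorphism
$S'\to D\times S$, $(x,s)\mapsto((x,\psi(s)),s)$, induces isomorphisms
\[
K_n(S')\cong K_n(D)\oplus K_n(S),\qquad n\geq1 .
\]
\end{thm}

\begin{proof}
The second coordinate of $D$ gives an extension
\[
1\to GL(R)\xrightarrow{\iota}GL(D)\to GL(M)\to1,
\]
split by the diagonal. Its quotient is acyclic by Lemma~\ref{acyc}, and acts
trivially on the homology of its kernel by Proposition~\ref{triv}. By the
Hochschild--Serre spectral sequence, $\iota$ is a homology isomorphism.

Now $GL(S')\to GL(D)\times GL(S)$ is a morphism between two split extensions
with quotient $GL(S)$, and on the kernels it is $\iota$. Comparing the two
spectral sequences, we see that it is a homology isomorphism. This holds
over every prime field, and hence over $\Z$. The spaces $BGL(S')^+$ and
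$BGL(D\times S)^+$ are connected $H$-spaces, so by Whitehead's theorem the
map between them is a homotopy equivalence.
\end{proof}

Fix $n\geq1$. Two homomorphisms $f,g:P\to M$ that are congruent modulo $R$
define a homomorphism $(f,g):P\to D$. We write $[f,g]:K_n(P)\to K_n(D)$ for
the induced map.

\begin{cor}\label{rules}
(i) The map $\iota_*:K_n(R)\to K_n(D)$ is an isomorphism.

(ii) If $f,g,h:P\to M$ are congruent modulo $R$, then
\[
[f,h]=[f,g]+[g,h].
\]
\end{cor}

\begin{proof}
(i) Take $S=\Z$ in Theorem~\ref{exc}; then $S'=R_+$.

(ii) Take $S=D$ and $\psi(y,z)=y$. Then $S'$ is the ring of triples
$(x,y,z)$ of elements of $M$ congruent modulo $R$. We have $[g,g]=0$,
because this map factors through $K_n(M)=0$. So under
$K_n(S')\cong K_n(D)\oplus K_n(D)$ the homomorphisms $(f,g,h)$, $(f,g,g)$
and $(g,g,h)$ from $P$ to $S'$ induce
\[
([f,g],[g,h]),\qquad([f,g],0),\qquad(0,[g,h]).
\]
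Thus $(f,g,h)_*=(f,g,g)_*+(g,g,h)_*$. Compose with the homomorphism
$S'\to D$, $(x,y,z)\mapsto(x,z)$.
\end{proof}

\section{Homotopy invariance in algebraic $K$-theory}

Let $C(I,\cK)$ be the Banach algebra of norm continuous maps $I\to\cK$. Put
$P=A\hot C(I,\cK)$, with its evaluation maps $\varepsilon_t:P\to R$.

\begin{thm}\label{htpy}
For every $n\geq1$, the maps $\varepsilon_0$ and $\varepsilon_1$ induce the
same homomorphism $K_n(P)\to K_n(R)$.
\end{thm}

\begin{proof}
For a sequence $t=(t_j)_{j\geq1}$ in $I$, the strongly convergent sum
\[
f\mapsto\sum_js_jf(t_j)s_j^*
\]
is a contractive homomorphism $C(I,\cK)\to\cB$. Tensoring it with
$A\subset A^+$ gives a homomorphism $\Phi_t:P\to M$. Suppose that
$t_j-t_j'\to0$. By uniform continuity the compact operators $f(t_j)-f(t_j')$
tend to zero in norm. So $f\mapsto\sum_js_j(f(t_j)-f(t_j'))s_j^*$ is a
bounded linear map into $\cK$, and $\Phi_t$, $\Phi_{t'}$ are congruent
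modulo $R$.

Enumerate the dyadic intervals $[l_j,r_j]$, with centres $c_j$, by
\[
[l_1,r_1]=I,\qquad[l_{2j},r_{2j}]=[l_j,c_j],\qquad
[l_{2j+1},r_{2j+1}]=[c_j,r_j].
\]
Their lengths tend to zero, so $\Phi_l$, $\Phi_c$ and $\Phi_r$ are congruent
modulo $R$. Let $v,w\in\cB$ be the isometries with $vs_j=s_{2j}$ and
$ws_j=s_{2j+1}$ for all $j$. The ranges of $s_1$, $v$ and $w$ are mutually
orthogonal. Embed $\cB$ diagonally in $D$. Separating the index $1$, the
even indices and the remaining odd indices, we obtain
\begin{equation}\label{swindle}
(\Phi_l,\Phi_r)=s_1(\varepsilon_0,\varepsilon_1)s_1^*
+v(\Phi_l,\Phi_c)v^*+w(\Phi_c,\Phi_r)w^* .
\end{equation}
By \eqref{add} and Corollary~\ref{rules}(ii),
\[
[\Phi_l,\Phi_r]=[\varepsilon_0,\varepsilon_1]+[\Phi_l,\Phi_c]+[\Phi_c,\Phi_r]
=[\varepsilon_0,\varepsilon_1]+[\Phi_l,\Phi_r].
\]
Hence $[\varepsilon_0,\varepsilon_1]=0$, and Corollary~\ref{rules}(ii) gives
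$[\varepsilon_0,0]=[\varepsilon_1,0]$. This says that
$\iota_*(\varepsilon_0)_*=\iota_*(\varepsilon_1)_*$, and $\iota_*$ is
injective by Corollary~\ref{rules}(i).
\end{proof}

\section{The smooth Karoubi conjecture for Fr\'echet algebras}

Following \cite{IK}, we call the algebras $A\hot\cK$, where $A$ is a
Fr\'echet algebra with a bounded approximate unit,
{\em quasi $\hat\otimes$-stable}. We shall use Grothendieck's natural
isomorphism
\begin{equation}\label{nuc}
C^\infty(U,E)\cong C^\infty(U,k)\hot E,
\end{equation}
valid for every Fr\'echet space $E$ and for $U=\R^p$ or $U=I$ (\cite{Gro};
see also \cite[Chapters 44, 50 and 51]{Tre}).

\begin{thm}\label{main}
Let $A$ be a real or complex Fr\'echet algebra with a bounded approximate
unit. Then the natural map
\[
\alpha_n^*:K_n(A\hot\cK)\longrightarrow K_n^{sm}(A\hot\cK)
\]
is an isomorphism for every $n\geq0$.
\end{thm}

\begin{proof}
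Put $R=A\hot\cK$ and $A_p=C^\infty(\R^p,k)\hot A$. By equicontinuity,
$(1\otimes e_\nu)$ is a bounded approximate unit of the Fr\'echet algebra
$A_p$. By \eqref{nuc},
\[
R_p\cong A_p\hot\cK,\qquad C^\infty(I,R_p)\cong A_p\hot C^\infty(I,\cK).
\]
So $\varepsilon_0,\varepsilon_1:C^\infty(I,R_p)\to R_p$ are the composites
of one homomorphism $C^\infty(I,R_p)\to A_p\hot C(I,\cK)$ with the two
evaluation maps of the latter algebra. Theorem~\ref{htpy}, applied to $A_p$,
shows that $K_n$ is smoothly invariant at $R_p$ for all $n\geq1$ and
$p\geq0$. Proposition~\ref{crit} now applies.
\end{proof}

Thus $\alpha_n^*$ is an isomorphism of functors on quasi
$\hat\otimes$-stable Fr\'echet algebras. These algebras have bounded
approximate units themselves, so $K_n(-\hot\cK)\cong K_n^{sm}(-\hot\cK)$ on
them as well. That is the form in which \cite[Theorem 4.4]{IK} is stated.

\begin{rem}
The approximate unit is needed only to obtain Proposition~\ref{triv}. That
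statement is unchanged on passing to opposite rings, by inverse
transposition of matrices. Transposition of operators also identifies $\cB$
and $\cK$ with their opposites. Hence Theorem~\ref{main} holds equally for a
bounded right approximate unit.
\end{rem}

\begin{rem}
If $A\neq0$, neither $\cI(A)$ nor its ideal of loops has an approximate
unit. Indeed, on both of them the continuous map $f\mapsto f'(0)$ is nonzero
and kills all products. This is why Section 1 works with the algebras $R_p$
rather than with dimension shifting along loop algebras.
\end{rem}

\end{document}
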